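\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sR}{\mathsf R}
\newcommand{\sv}{\mathsf v}
\newcommand{\mm}{\mathfrak m}
\newcommand{\vs}{\varsigma}
\newcommand{\vp}{\varphi}
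\newcommand{\bPsi}{\bar\Psi}
\newcommand{\jj}{\hat\jmath}

\begin{document}

\title{Non-integrability of spinning bodies in Schwarzschild and Kerr}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no conservative model of a spinning test body in a subextremal Kerr spacetime has smooth extensions of both the Carter and the R\"udiger constants to fifth order in the spin. In Schwarzschild we prove that every such model is chaotic for all sufficiently small nonzero spins. The multipolar and tidal couplings are arbitrary. The results therefore apply to a test black hole, which is integrable through fourth order and for which the failure at fifth order had been found only numerically.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the integrability of the motion of a small spinning body around a black hole. Geodesic motion in Kerr is integrable, thanks to Carter's constant \cite{Carter}. If the body has the multipole moments of a black hole, integrability survives through fourth order in its spin \cite{CDV,Ramond}. We show that it cannot survive at fifth order, however the couplings of the body are chosen. In Schwarzschild we show that the obstruction produces chaotic orbits.

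\subsection{General comments on the problem}

A proof of such a statement has to deal with three difficulties.
\begin{enumerate}
\item The fifth order couplings of a black hole are not settled, see \cite{SV,Ramond}. One must therefore treat all covariant couplings at once.
\item Failing to find a constant of motion within an ansatz does not exclude a smooth one. An obstruction has to be found on actual orbits.
\item For a black hole the usual Melnikov function vanishes. The obstruction appears only after four orders of perturbation theory have been carried out in the strong field region.
\end{enumerate}
All three become manageable when the spin vector is taken to be complex and null. The spinning body is then a Jacobi field along a complex null geodesic, only a few couplings survive, and the lower orders can be summed in closed form.

\subsection{Earlier results}

R\"udiger \cite{Rudiger} found a new constant at linear order in the spin, together with a correction to Carter's constant. Comp\`ere, Druart and Vines \cite{CDV} extended both to second order for the quadrupole of a black hole. Akpinar, Brown, Gonzo and Zeng \cite{ABGZ} checked their conservation in post-Minkowskian scattering through fourth order, and observed that it fails at fifth order for a radial action taken from the literature. Kim and Lee \cite{KL} found a similar failure at third order in an electromagnetic analogue.

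The closest work is that of Ramond \cite{Ramond}. He constructs both constants through fourth order for the black hole couplings. At fifth order he evaluates Poincar\'e's resonant averages numerically on twelve Kerr tori and three Schwarzschild tori, and finds that no fit of the $24$ couplings makes them vanish. He concludes, within numerical precision, that neither constant extends in Kerr and that R\"udiger's does not extend in Schwarzschild. Theorem \ref{thm:kerr} below proves the resulting loss of integrability for all $|a|<M$. Theorem \ref{thm:chaos} goes further, from the absence of a formal constant to chaos in the exact flow.

Chaos for spinning particles in Schwarzschild has been studied in the pole-dipole model, which omits the quadrupole: numerically in \cite{SM,ZLWK}, and by Melnikov's method in \cite{KC}. The use of the homoclinic geodesics for this purpose goes back to \cite{BC}.

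\subsection{Short summary of the formalism}

\subsubsection{Basic definitions}

We work in the exterior of Kerr with parameters $|a|<M$ and signature $(-+++)$. We write $\xi=\partial_t$ and denote by $Y$ the Killing--Yano tensor. A state of the body is a point $x$, a future timelike momentum $\pi$ and a spin vector $S$ with $S\cdot\pi=0$. We set
\[
|\pi|=\sqrt{-\pi\cdot\pi},\qquad e_0=\pi/|\pi|,\qquad y=S/|\pi|,\qquad \vs=|S|.
\]
Complete $e_0$ to an oriented orthonormal frame, write $S=S_ie_i$, and let
\begin{equation}\label{eq:Theta}
\Theta=\pi\cdot dx+S_1\,e_3\cdot\nabla e_2+S_2\,e_1\cdot\nabla e_3+S_3\,e_2\cdot\nabla e_1 .
\end{equation}
For small $S$ the form $d\Theta$ is symplectic on the space of frames and parameters $(|\pi|,S_i)$. We put $\{F,G\}=X_FG$, where $\iota_{X_F}d\Theta=-dF$. The quotient by rotations of $(e_1,e_2,e_3)$ is the usual Poisson manifold of the Mathisson--Papapetrou--Dixon equations with Tulczyjew's condition, see \cite{Kunzle,Ramond}. The function $\vs$ is a Casimir.

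\begin{definition}\label{def:model}
A \emph{model} is a Hamiltonian
\[
H=H_0\,(1+W_2+W_3+W_4+W_5+W_{\geq6}),\qquad H_0=\tfrac12\,\pi\cdot\pi,
\]
of the following type. Each $W_n$ is a real linear combination of complete contractions of
\[
|y|^{n-d}\;\nabla^{n_1-2}R\otimes\dots\otimes\nabla^{n_k-2}R\otimes y^{\otimes d},\qquad n_i\geq 2,\quad n_1+\dots+n_k=n,\quad 0\le d\le n,
\]
with any number of copies of $e_0$, the metric and the volume form. The remainder $W_{\ge6}$ is any smooth function of $(x,e_0,y,|y|)$ which is invariant under the continuous isometries and vanishes to sixth order at $(y,|y|)=0$. The conserved mass $\mm$ is defined by $H=-\mm^2/2$.
\end{definition}

This class contains the spin-induced multipoles and the adiabatic tidal couplings, with the size of the body counted as proportional to $\vs/\mm$, as in \cite{Ramond}. Terms which violate parity or time reversal are allowed. Since $\vs$ is a Casimir, it may be treated as an independent parameter in $H$. We write $O(n)$ for a function which vanishes to order $n$ at $(S,\vs)=0$.

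\subsubsection{Null spins}

The Taylor coefficients of the flow in $(S,\vs)$ are polynomials. A homogeneous polynomial which vanishes for real $S$ and $\vs=|S|$ is divisible by $\vs^2-S\cdot S$. It therefore vanishes on the complex \emph{null cone}
\[
S\cdot S=0,\qquad \vs=0 .
\]
Thus it suffices to find an obstruction on this cone. There we construct an explicit Hamiltonian $H_*$ and a function $Q_*$ whose bracket is $O(5)$, and we compute its leading term. We then show that no change of the couplings can cancel the integral of this term along the homoclinic geodesics.

Two ideas in the construction are taken from elsewhere. Displacing the worldline by $\pm iy$ is the Newman--Janis shift of the probe, developed in \cite{GMOOV,Kim1}, and J.-H. Kim has shown that it gives exact conservation laws in self-dual backgrounds \cite{Kim1,Kim2}. The description of the space of complex null geodesics by Jacobi fields is classical \cite{LeBrun}.

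\subsection{Statement of the main theorems}

\subsubsection{Chaos in Schwarzschild}

Let $a=0$. Fix $\vs$, $\mm$, the energy $E$ and the magnitude $J$ of the total angular momentum. After reduction by the isometries, the motion is a flow on a three dimensional manifold. Recall that the circular geodesics of radius $r_0\in(4M,6M)$ are unstable and have bound homoclinic orbits.

\begin{theorem}\label{thm:chaos}
Fix any model on Schwarzschild. For all but finitely many $r_0\in(4M,6M)$ there is $\epsilon_0>0$ with the following property. If $0<\vs/\mm<\epsilon_0$, then for suitable $E$ and $J$:
\begin{itemize}
\item The reduced flow has a hyperbolic periodic orbit, near the circular geodesic of radius $r_0$, whose stable and unstable manifolds cross.
\item Near the homoclinic geodesic there is a compact invariant set on which an iterate of the return map has the full shift on two symbols as a factor. In particular, the flow on this set has positive topological entropy.
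\end{itemize}
\end{theorem}

\subsubsection{Loss of the hidden symmetry in Kerr}

The R\"udiger and Carter constants are, at leading order, $Y(S,e_0)$ and $K=|Y(\cdot,\pi)|^2$.

\begin{theorem}\label{thm:kerr}
Fix any model on Kerr, with $|a|<M$. There is no pair of stationary and axisymmetric functions $\widetilde Q,\widetilde K$, polynomial in $(S,\vs)$ with smooth coefficients, such that, for $\vs=|S|$,
\[
\widetilde Q=Y(S,e_0)+O(2),\qquad \widetilde K=K+O(1),\qquad \{H,\widetilde Q\}=O(6),\qquad\{H,\widetilde K\}=O(6).
\]
If $a=0$, the function $\widetilde Q$ alone does not exist.
\end{theorem}

\begin{remark}
The coefficients need only be defined near the closures of the equatorial homoclinic geodesics. By the fourth order constants of \cite{Ramond}, which we do not use, $O(6)$ cannot be replaced by $O(5)$.
\end{remark}

\begin{remark}
For $a\ne0$ we prove that at least one of the two constants fails. We do not prove that each fails separately, nor that the entropy is positive. Dissipative effects, such as absorption by the horizon of the small body, lie outside Definition \ref{def:model}.
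\end{remark}

\subsection{Structure of the paper}

\begin{itemize}
\item Section \ref{sec:form} sets up the formalism for null spins.
\item Section \ref{sec:ref} constructs $H_*$ and $Q_*$ and computes their bracket.
\item Section \ref{sec:mel} shows that the Melnikov integrals do not vanish.
\item Section \ref{sec:proof} deduces the two theorems.
\item The appendices contain the proofs of two computational lemmas.
\end{itemize}

\section{A formalism for null spins}\label{sec:form}

In this section and the next we complexify the spacetime locally. A bar is a label and does not denote complex conjugation.

\subsection{Adapted frames}

Let $q=r+ia\cos\theta$ and $\bar q=r-ia\cos\theta$, and let $Y^\pm$ be the self-dual and anti-self-dual parts of $Y$. We use the following standard facts \cite{WP,FKK}.
\begin{itemize}
\item $T=\nabla Y$ is a $3$-form, dual to a constant multiple of $\xi$.
\item $Y^+\cdot Y^+$ is a constant multiple of $q^2$. The self-dual curvature is a constant multiple of $Mq^{-5}$ times the Weyl part of $Y^+\otimes Y^+$. The same holds for $Y^-$ and $\bar q$.
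\end{itemize}
We consider null frames $(l,n,m,\bar m)$ with $l\cdot n=-1$ and $m\cdot\bar m=1$, oriented so that $Y(l,m)=Y^+(l,m)$.

\begin{definition}
A null frame is \emph{adapted} if
\begin{equation}\label{eq:adapted}
Y(l,m)=Y(l,\bar m)=1,\qquad Y(l,n)=Y(m,\bar m)=0 .
\end{equation}
\end{definition}

If $Y(l,m)Y(l,\bar m)\neq0$, the first two conditions are reached by a boost and a rotation, and the last two by null rotations about $l$. Thus a generic null direction has an adapted frame, unique up to sign. These frames form a six dimensional manifold $\cN$. Define $1$-forms on $\cN$ by
\begin{gather*}
dx=\eta\, l+\vartheta\, n+\mu\, m+\bar\mu\,\bar m,\\
\nabla l=(\gamma+\bar\gamma)l+\nu m+\bar\nu\bar m,\qquad
\nabla m=(\gamma-\bar\gamma)m+\bar\nu n+\bar\omega l,\qquad
\nabla\bar m=(\bar\gamma-\gamma)\bar m+\nu n+\omega l .
\end{gather*}
Then $(\eta,\vartheta,\mu,\bar\mu,\nu,\bar\nu)$ is a coframe. The vector field $D$ dual to $\eta$ generates the null geodesics. We denote $D$ by a prime, and set
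\[
\beta=T(l,m,\bar m),\qquad \Psi=-6Mq^{-5},\qquad\bPsi=-6M\bar q^{-5},\qquad \chi=m\cdot\nabla\Psi,\qquad\bar\chi=\bar m\cdot\nabla\bPsi .
\]
Since $\beta$ is a multiple of $\xi\cdot l$, we have $\beta'=0$. Every formula in this section has a \emph{conjugate}, obtained by exchanging barred and unbarred symbols and replacing $\beta$ by $-\beta$.

\begin{lemma}\label{lem:structure}
Modulo the products of $\vartheta$ with $\mu,\bar\mu,\nu,\bar\nu$, we have
\begin{equation}\label{eq:structure}
d\mu\equiv\eta\wedge\nu-\tfrac\beta2\,\eta\wedge\vartheta-\tfrac\beta2\,\mu\wedge\bar\mu,\qquad
d\nu\equiv\bPsi\,\eta\wedge\bar\mu+\beta\,\mu\wedge\nu,\qquad
d\vartheta\equiv\mu\wedge\bar\nu+\bar\mu\wedge\nu .
\end{equation}
Moreover,
\begin{equation}\label{eq:structure2}
d\eta(D,X)=\beta(\mu-\bar\mu)(X)\quad\text{if }\vartheta(X)=0,\qquad\qquad \bar m\cdot\nabla\Psi=-\tfrac52\beta\Psi .
\end{equation}
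\end{lemma}

\begin{proof}
Differentiating \eqref{eq:adapted} gives $\gamma\equiv-\frac\beta2\bar\mu$ and $\bar\gamma\equiv\frac\beta2\mu$ modulo $\vartheta$, and $\omega(D)=-\bar\omega(D)=\frac\beta2$. We insert these in Cartan's equations
\begin{gather*}
d\mu=\eta\wedge\nu+\vartheta\wedge\omega+\mu\wedge(\gamma-\bar\gamma),\qquad
d\vartheta=(\gamma+\bar\gamma)\wedge\vartheta+\mu\wedge\bar\nu+\bar\mu\wedge\nu,\\
d\eta=\eta\wedge(\gamma+\bar\gamma)+\mu\wedge\bar\omega+\bar\mu\wedge\omega,\qquad
d\nu=2\bar\gamma\wedge\nu+\text{curvature}.
\end{gather*}
By \eqref{eq:adapted} the Weyl scalars of boost weight one vanish. Hence the curvature term is $\bPsi\,\eta\wedge\bar\mu$ plus a multiple of $\vartheta\wedge\mu$. Finally, $Y(\bar m,n)$ is a constant multiple of $q^2$, and
\[
d\big(Y(\bar m,n)\big)=T(dx,\bar m,n)-2\gamma\, Y(\bar m,n).
\]
The coefficient of $\bar\mu$ gives $\bar m\cdot\nabla q^2=\beta q^2$.
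\end{proof}

\subsection{Null spins and Jacobi fields}

On $\cN\times\C^5$, with coordinates $(u,\bar u,p,\bar p,j)$ on the second factor, consider
\begin{equation}\label{eq:Thetahat}
\widehat\Theta=\bar p\,\mu+p\,\bar\mu-\bar u\,\nu-u\,\bar\nu+j\,\vartheta .
\end{equation}
We extend $D$ to this space by
\begin{equation}\label{eq:jacobi}
u'=p,\qquad \bar u'=\bar p,\qquad p'=\bPsi\bar u,\qquad \bar p'=\Psi u,\qquad j'=\tfrac\beta2(\bar p-p).
\end{equation}
Thus $V=(u,\bar u)$ is a Jacobi field along the null geodesic. By \eqref{eq:structure}, $\widehat\Theta(D)=0$ and $L_D\widehat\Theta=0$, so $\widehat\Theta$ descends to the space of orbits of $D$. Suppose that $p\bar p\neq0$ and that $u,\bar u$ are small. Each orbit then has a unique nearby point, its \emph{midpoint}, where
\[
u=\tfrac12\delta p,\qquad\bar u=-\tfrac12\delta\bar p
\]
for some small $\delta$.

\begin{lemma}\label{lem:leaf}
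For $c_0=i/2$ or $c_0=-i/2$, according to the orientation, the formulas
\[
\pi=p\,m+\bar p\,\bar m-j\,l,\qquad y=c_0\,\delta\, l,
\]
evaluated at the midpoint, define a local symplectomorphism from the space of orbits with $\delta\ne0$ to the null cone. Its image is dense in the null cone near $S=0$, and $H_0=p\bar p$.
\end{lemma}

\begin{proof}
Away from $S=0$ the null cone is a symplectic leaf. Choose the frame in \eqref{eq:Theta} so that $S=e_1+ie_2$. Then $\Theta=\pi\cdot dx-i|\pi|\,e_3\cdot\nabla y$. On the other hand, at the midpoint,
\[
\widehat\Theta=\pi\cdot dx-\tfrac12\delta\,(pm-\bar p\bar m)\cdot\nabla l .
\]
The vector $pm-\bar p\bar m$ is orthogonal to $\pi$ and $l$ and has square $|\pi|^2$. It therefore equals $\pm|\pi|e_3$ modulo $l$, and the two forms agree for the right sign of $c_0$. Conversely, a generic $(x,\pi,y)$ determines the adapted frame up to sign, and then $p,\bar p,j,\delta$.
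\end{proof}

In particular, on the null cone $O(n)$ means $O(\delta^n)$. We write
\[
p_\pm=p\pm\bar p .
\]
At the midpoint, $\delta p_+$ and $\delta p_-$ are constant multiples of $Y(y,\pi)$ and ${*Y}(y,\pi)$.

\subsection{The Poisson bracket}

Let $\sigma$ be the affine parameter along a null geodesic. For Jacobi fields $V=(u,\bar u)$ and $J=(v,\bar v)$, the pairing
\[
\Omega(V,J)=\bar p\,v+p\,\bar v-\bar u\,v'-u\,\bar v'
\]
is independent of $\sigma$. We consider functionals $F$ of $V$ and of the functions $\Psi(\sigma),\bPsi(\sigma)$ which are invariant under translations of $\sigma$. They define functions on the null cone. Let $J_F$ be the Jacobi field such that the differential of $F$ in $V$ is $\Omega(\cdot,J_F)$. Its data are
\[
(v,\bar v,v',\bar v')=(F_{\bar p},F_p,-F_{\bar u},-F_u).
\]

Fix a base point $\sigma_0$. We define $\cD_JF$ to be the variation of $F$, at fixed $(u,\bar u,p,\bar p)(\sigma_0)$, when $d\sigma$ is replaced by $Nd\sigma$ and $(N,\Psi,\bPsi)$ is varied from $(1,\Psi,\bPsi)$ by
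\begin{equation}\label{eq:variation}
\cD_JN=-\beta(v-\bar v),\qquad \cD_J\Psi=v\chi-\tfrac52\beta\bar v\Psi,\qquad \cD_J\bPsi=\bar v\bar\chi+\tfrac52\beta v\bPsi .
\end{equation}
With $[f,g]=f_1g_2-f_2g_1$, we also define
\[
\cB(J_1,J_2)=\tfrac\beta2\,p_+[v,\bar v]+\beta\bar u\,[v,v']-\beta u\,[\bar v,\bar v']-j\big([v,\bar v']+[\bar v,v']\big).
\]

\begin{proposition}\label{prop:bracket}
We have
\begin{equation}\label{eq:bracket}
\{F,G\}=\cB(J_F,J_G)\big|_{\sigma_0}+\cD_{J_F}G-\cD_{J_G}F .
\end{equation}
The right-hand side makes sense for arbitrary holomorphic functions $\Psi,\bPsi,\chi,\bar\chi$ of $\sigma$ and an arbitrary constant $\beta$. In this generality it is still independent of $\sigma_0$.
\end{proposition}

\begin{proof}
Extend $\sigma$ to a function on $\cN$ with $d\sigma=\eta$ at the points of the given geodesic. Over the hypersurface $\{\sigma=\sigma_0\}$, the form \eqref{eq:Thetahat} is the Liouville form $\sum p_i\omega^i$ of a cotangent bundle, written in a coframe $\omega^i$. Hence
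\[
\{F,G\}=-\textstyle\sum p_i\,d\omega^i(X_F,X_G)+X_FG-X_GF .
\]
Here $X_F$ is the vector on the base with components $\partial F/\partial p_i$, and it acts at fixed $p_i$. By \eqref{eq:structure} the first term is $\cB(J_F,J_G)$.

Extend $X_F$ along the geodesic so that it commutes with the field $\partial_\sigma$ which is parallel to $D$ and satisfies $\partial_\sigma\sigma=1$. Then $\eta(X_F)=\vartheta(X_F)=0$ and $(\mu,\bar\mu)(X_F)=J_F$. For $N=\eta(\partial_\sigma)$ we have $X_FN=-d\eta(\partial_\sigma,X_F)$. So \eqref{eq:structure2} shows that $X_F$ acts on $(N,\Psi,\bPsi)$ by \eqref{eq:variation}. This proves \eqref{eq:bracket}.

Now let the data be arbitrary. The variation of $V$ satisfies $\Omega(\cD_{J_1}V,J_2)'=\cT(J_1,J_2)$, where
\[
\cT(J_1,J_2)=(\cD_{J_1}\Psi)uv_2+(\cD_{J_1}\bPsi)\bar u\bar v_2+(\cD_{J_1}N)\big(\Psi uv_2+\bPsi\bar u\bar v_2-\bar pv_2'-p\bar v_2'\big).
\]
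It follows that $\partial_{\sigma_0}\cD_{J_F}G=-\cT(J_F,J_G)(\sigma_0)$. By \eqref{eq:jacobi} and \eqref{eq:variation}, both $\cB(J_1,J_2)'$ and $\cT(J_1,J_2)-\cT(J_2,J_1)$ are equal to
\[
\tfrac32\beta(\Psi u+\bPsi\bar u)[v,\bar v]+\beta\,[\,v-\bar v,\ \bar pv'+p\bar v'\,].
\]
Thus the derivative of \eqref{eq:bracket} in $\sigma_0$ vanishes.
\end{proof}

\subsection{Curvature couplings}

At the midpoint we define, for $d\ge0$,
\[
\sR_d=\delta^{d+2}\,\frac{p}{\bar p}\,\Psi^{(d)},\qquad\bar\sR_d=\delta^{d+2}\,\frac{\bar p}{p}\,\bPsi^{(d)} .
\]
Up to a constant, $\sR_d=H_0^{-1}(\delta p)^2\,\nabla_y^d\Psi$, where $\nabla_y^d$ is the $d$-th derivative along the geodesic with tangent $y$. So $\sR_d$ and $\bar\sR_d$ are polynomials of degree $d+2$ in $y$, regular on the whole null cone. We give them weight $d+2$.

\begin{lemma}\label{lem:couplings}
On the null cone, $W_n$ is a polynomial of weight $n$ in the $\sR_d,\bar\sR_d$. Its coefficients are constants which do not depend on the background.
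\end{lemma}

\begin{proof}
Terms containing $|y|$ vanish. Make a null rotation about $l$ so that $\pi=pm+\bar p\bar m$. The boost of $(l,n)$ then fixes $e_0$ and rescales $y$. Hence a contraction of degree $n$ in $y$ involves only those products of curvature components whose total boost weight is $n$.

A component of $\nabla^{d}R$ has boost weight at most $d+2$. In vacuum, equality occurs only for $\nabla_l^dR(l,m,l,m)$ and $\nabla_l^dR(l,\bar m,l,\bar m)$. These are $\Psi^{(d)}$ and $\bPsi^{(d)}$ up to sign, and they are unchanged by the null rotation. Since $\sum n_i=n$, no other component occurs. Invariance under rotations of $(m,\bar m)$ and rescalings of $\pi$ fixes the powers of $p$ and $\bar p$.
\end{proof}

\section{The reference model}\label{sec:ref}

Let $z$ and $\bar z$ be the zeros of $u$ and $\bar u$ near the midpoint. Relative to the midpoint, they lie at $\mp\delta/2+O(\delta^3)$. Define
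\[
P=p(\bar z),\qquad \bar P=\bar p(z),\qquad
s=(u\bar p-\bar up)(\sigma_0)+\int_{\sigma_0}^{z}\Psi u^2\,d\sigma-\int_{\sigma_0}^{\bar z}\bPsi\bar u^2\,d\sigma .
\]
By \eqref{eq:jacobi}, $s$ does not depend on $\sigma_0$. Also, all three expressions are stationary in $z$ and $\bar z$, so the zeros may be held fixed in first variations. Conjugation sends $s$ to $-s$.

\begin{definition}
Let $\Phi=\Psi\bPsi$, evaluated at the midpoint. The reference Hamiltonian and its approximate integral are
\[
H_*=P\bar P-\frac{\Phi\,s^4}{24\,(P\bar P)^3},\qquad Q_*=s\,(P+\bar P).
\]
\end{definition}

The Jacobi equation is invariant under rescalings of $\sigma$, $u$ and $\bar u$, accompanied by the corresponding rescalings of $\Psi$ and $\bPsi$. Hence $P/p$, $\bar P/\bar p$ and $s/(\delta p\bar p)$ are universal power series in the $\sR_d,\bar\sR_d$, with constant term $1$. Therefore $H_*/H_0$ is such a series as well. The Taylor coefficients of $Q_*$ are polynomials in $y$, regular on the whole null cone and invariant under the continuous isometries. Its leading term $H_0\delta p_+$ is a constant multiple of $|\pi|\,Y(S,\pi)$.

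The quantity $\jj=j+\frac\beta2(u-\bar u)$ is independent of $\sigma$. We define $\cA$ and $\cC$ by
\begin{equation}\label{eq:defects}
\{\bar P,P\}=\tfrac\beta2(P+\bar P)+\cA,\qquad
\{\bar P,s\}=\jj\bar P-\tfrac\beta2s+\cC .
\end{equation}
Conjugation gives $\{P,s\}=-\jj P+\frac\beta2s-\bar\cC$. For a function $f$ on spacetime we write $\dot f=\pi\cdot\nabla f$.

\begin{lemma}\label{lem:defects}
At the midpoint we have $\cC=O(\delta^4)$ and
\begin{align*}
\cA&=\tfrac16j\delta^3\Phi+\tfrac1{24}\delta^4\big(\dot\Psi\bPsi-\Psi\dot{\bPsi}+2\beta p_+\Phi\big)+O(\delta^5),\\
P\cC-\bar P\bar\cC&=H_0\delta^5\big(\tfrac1{120}\beta p_-\Phi-\tfrac1{60}j\Phi'\big)+O(\delta^6).
\end{align*}
\end{lemma}

\begin{proof}
See Appendix \ref{app:defects}.
\end{proof}

\begin{proposition}\label{prop:anomaly}
On the null cone, $\{H_*,Q_*\}=\cE+O(6)$, where
\begin{equation}\label{eq:anomaly}
\cE=H_0\delta^5\left[p_+\Big(\frac{\dot\Phi}{48}-\frac{j\Phi'}{60}+\frac{\beta p_-\Phi}{20}\Big)
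+\frac{p_-}{24}\big(\dot\Psi\bPsi-\Psi\dot{\bPsi}\big)+\frac{H_0}{24}\,Y(l,\nabla\Phi)\right].
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:defects},
\begin{align}
\{P\bar P,s\}&=-\tfrac\beta2s(P-\bar P)+P\cC-\bar P\bar\cC,\label{eq:Hs}\\
\{P\bar P,P\pm\bar P\}&=(P\mp\bar P)\big(\tfrac\beta2(P+\bar P)+\cA\big).\label{eq:HP}
\end{align}
Hence
\begin{equation}\label{eq:first}
\{P\bar P,Q_*\}=(P+\bar P)(P\cC-\bar P\bar\cC)+s(P-\bar P)\cA .
\end{equation}
Also $\{s,Q_*\}=s\jj(P-\bar P)+O(\delta^5)$, and $\jj=j+\frac14\beta\delta p_+$ at the midpoint. The second term of $H_*$ therefore contributes
\begin{equation}\label{eq:second}
-\tfrac16H_0\delta^4p_-\Phi\big(j+\tfrac14\beta\delta p_+\big)+\tfrac1{24}H_0\delta^4\{Q_*,\Phi\}+O(\delta^6).
\end{equation}

It remains to find $\{Q_*,\Phi\}$ to first order in $\delta$. To this order we may replace $Q_*$ by $(u\bar p-\bar up)p_+$. Its Jacobi field at the midpoint is
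\[
v=H_0\delta+\tfrac12\delta p_+p,\qquad\bar v=H_0\delta+\tfrac12\delta p_+\bar p .
\]
The midpoint itself lies at parameter distance $-(u\bar p+\bar up)/(2H_0)$ from the base point, to leading order. Formula \eqref{eq:bracket} gives $\{Q_*,u\bar p+\bar up\}=jH_0\delta p_++O(\delta^2)$. So the flow of $Q_*$ moves the midpoint by
\[
vm+\bar v\bar m-\tfrac12j\delta p_+l=\tfrac12\delta p_+\pi+H_0\delta(m+\bar m).
\]
By \eqref{eq:adapted}, $m+\bar m$ is the vector dual to $Y(l,\cdot)$. Thus
\[
\{Q_*,\Phi\}=\tfrac12\delta p_+\dot\Phi+H_0\delta\, Y(l,\nabla\Phi)+O(\delta^2).
\]

We now add \eqref{eq:first} and \eqref{eq:second} and use Lemma \ref{lem:defects}. The terms of order four cancel. The coefficient of $H_0\delta^5\beta p_+p_-\Phi$ is $\frac1{120}+\frac1{12}-\frac1{24}=\frac1{20}$, and we obtain \eqref{eq:anomaly}. The identity extends by continuity to the directions which have no adapted frame.
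\end{proof}

\begin{corollary}\label{cor:anomaly}
Along an equatorial geodesic with parallel null spin, the last two terms of \eqref{eq:anomaly} vanish. If $a=0$, then
\begin{equation}\label{eq:anomalyS}
\cE=\frac1{48}H_0\,\delta^5p_+\dot\Phi+c\,\frac{d}{d\tau}\big(H_0\delta^5p_+\Phi\big)
\end{equation}
for a numerical constant $c$, where $\tau$ is the time of the flow.
\end{corollary}

\begin{proof}
On the equator, $\Psi=\bPsi$ and $\nabla\Phi$ is radial, while $Y$ has no radial component. This gives the first claim.

Let $a=0$. Then \eqref{eq:structure2} gives $m\cdot\nabla\Phi=5\beta\Phi=-\bar m\cdot\nabla\Phi$, so that $j\Phi'=5\beta p_-\Phi-\dot\Phi$. Hence
\[
\cE=H_0\delta^5p_+\big(\tfrac3{80}\dot\Phi-\tfrac1{30}\beta p_-\Phi\big).
\]
By the leading terms of \eqref{eq:Hs} and \eqref{eq:HP}, $\delta p_+$ is constant along the orbit and $d\delta/d\tau=-\frac\beta2p_-\delta$. So $\beta p_-\delta^4\Phi$ equals $\frac12\delta^4\dot\Phi$ up to the derivative of $-\frac12\delta^4\Phi$. Finally, $\frac3{80}-\frac1{60}=\frac1{48}$.
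\end{proof}

We can now treat an arbitrary model. By Lemma \ref{lem:couplings}, on the null cone
\[
H=H_*+H_0w_n+O(n+1),
\]
where $w_n$ is a polynomial of weight $n$ in the $\sR_d,\bar\sR_d$. We choose $n\in\{2,3,4,5\}$ so that either $n\le4$ and $w_n\neq0$, or $n=5$ and $w_5$ is arbitrary. Neither $n$ nor $w_n$ depends on the background.

At leading order, the bracket with $Q_*$ rotates $S$ about the axis $Y(\cdot,\pi)$ at a rate proportional to $\sqrt K$. Let $\partial$ be the generator of these rotations. For $|\pi|=1$ we conclude that
\begin{equation}\label{eq:En}
\{H,Q_*\}=\cE_n+O(n+1),\qquad
\cE_n=c_1\sqrt K\,\partial w_n+\begin{cases}0,&n\le4,\\ \cE,&n=5,\end{cases}
\end{equation}
with a numerical constant $c_1\neq0$.

\section{The Melnikov integrals}\label{sec:mel}

From now on $M=1$. In this section and in Appendix \ref{app:ind}, a prime denotes the derivative in the variable $\vp$ introduced below.

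\subsection{Homoclinic geodesics}

Consider an equatorial geodesic with $|\pi|=1$, energy $E$ and axial angular momentum $L$. Put
\[
\Lambda=L-aE,\qquad\alpha=a/\Lambda,\qquad\hat E=E+\alpha,\qquad\kappa=1+2\alpha E+\alpha^2,\qquad\rho^2=r^2+\Lambda^2 .
\]
Then $K=\Lambda^2$, and the radial equation reads
\begin{equation}\label{eq:radial}
\dot r^2=\hat E^2-(\kappa-2/r)\,\rho^2/r^2 .
\end{equation}
For the circular orbit of radius $\sv^{-2}$, the formulas of \cite{BPT} give
\begin{equation}\label{eq:circ}
E=\frac{1-2\sv^2+a\sv^3}{\sqrt{N_3}},\qquad\Lambda=\frac{1-a\sv}{\sv\sqrt{N_3}},\qquad\kappa=\frac{N_4}{(1-a\sv)^2},
\end{equation}
where $N_3=1-3\sv^2+2a\sv^3$ and $N_4=1-4a\sv^3+3a^2\sv^4$. Between the marginally bound and the marginally stable orbits there is an open interval of $\sv$ for which the circular orbit has a bound homoclinic orbit. On this interval $\Lambda,\kappa>0$.

We use Marck's frame \cite{Marck}, in which $e_1$ and $e_2$ point along ${*Y}(\cdot,\pi)$ and $Y(\cdot,\pi)$. A parallel null vector $y$ has constant $y_2$, and
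\[
y_1=y_+e^{i\psi}+y_-e^{-i\psi},\qquad y_3=i(y_+e^{i\psi}-y_-e^{-i\psi}),\qquad y_2^2=-4y_+y_-,\qquad\dot\psi=\Lambda\hat E/\rho^2 .
\]
Define
\[
U=\frac1r,\qquad Z_0=i\Lambda y_2,\qquad Z=\rho y_1,\qquad \cK=Z_0^2-Z^2,\qquad y_r=\frac{\hat Ery_1+\Lambda\dot ry_3}{\rho}.
\]

\begin{lemma}\label{lem:dictionary}
Up to nonzero numerical factors, the quantities $\delta p$, $\delta\bar p$, $\delta^2$, $\beta\delta$, $j\delta$ are equal to
\[
Z_0\pm Z,\qquad Z_0\mp Z,\qquad\cK,\qquad\dot Z,\qquad\Lambda\,\partial Z .
\]
Moreover, with a sign which depends on the orientation,
\begin{equation}\label{eq:dq}
\nabla_yq=y_r-\alpha U(Z\pm Z_0),\qquad\nabla_y\bar q=y_r-\alpha U(Z\mp Z_0).
\end{equation}
Along the null geodesic with tangent $y$,
\begin{equation}\label{eq:ddq}
\tfrac12\nabla_y^2(q^2)=(\xi\cdot y)^2-\cK/\bar q^{\,3},
\end{equation}
and likewise with $q$ and $\bar q$ exchanged. Here $(\xi\cdot y)^2=\dot Z^2$, and $\cK$ is the Carter constant of that geodesic.
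\end{lemma}

\begin{proof}
We have $Y(y,\pi)=\pm\Lambda y_2$ and ${*Y}(y,\pi)=\pm\rho y_1$. This gives $\delta p$, $\delta\bar p$ and $\delta^2=\delta p\,\delta\bar p/H_0$. It also gives $|Y(\cdot,y)|^2=\cK$. At leading order, \eqref{eq:defects} yields
\[
\{H_0,\delta p_-\}=2H_0\beta\delta,\qquad\{Q_*,\delta p_-\}=4H_0j\delta,
\]
which gives $\beta\delta$ and $j\delta$. The identity $\dot Z=\pm\xi\cdot y$ follows from $\nabla_X{*Y}=\pm X\wedge\xi$.

In Marck's frame,
\[
e_1\cdot\nabla r=\frac{Er^2-a\Lambda}{r\rho},\qquad e_3\cdot\nabla r=\frac{\Lambda\dot r}\rho,\qquad e_2\cdot\nabla\cos\theta=\pm U .
\]
Since $Er^2-a\Lambda=\hat Er^2-\alpha\rho^2$, we obtain \eqref{eq:dq}.

Finally, let $X_1=r$ and $X_2=ia\cos\theta$. Carter's equations for a null geodesic are $(q\bar q\,\nabla_yX_i)^2=F_i(X_i)$, where, for a constant $c$,
\[
F_2(X)=\big((\xi\cdot y)X^2+c\big)^2-\cK(X^2+a^2),\qquad F_1(X)=F_2(X)+2\cK X .
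\]
Thus $\frac12\nabla_y(q^2)=(\sqrt{F_1}+\sqrt{F_2})/\bar q$, and
\[
\tfrac12 q\bar q\,\nabla^2_y(q^2)=\frac{\partial_XF_1+\partial_XF_2}{2\bar q}-\frac{F_1-F_2}{\bar q^{\,2}} .
\]
Expanding the right-hand side gives \eqref{eq:ddq}.
\end{proof}

We now multiply $(r,\Lambda)$ by $\kappa$, $(\hat E,\alpha)$ by $\kappa^{-1/2}$, and $(\tau,y)$ by $\kappa^{3/2}$, keeping the same names. This replaces $\kappa$ by $1$ in \eqref{eq:radial}. It preserves the equation for $\psi$ and the formulas \eqref{eq:dq}--\eqref{eq:ddq}, and it multiplies $\cE_n$ by a constant. The orbit has become a Schwarzschild homoclinic orbit, with $U\to U_0=\sv^2/\kappa$ at both ends. The Kerr parameter now enters only through $\alpha$ in \eqref{eq:dq}.

Let $d\vp=\Lambda U^2d\tau$, and define
\[
\omega_0=\sqrt{1-3U_0},\qquad\varpi=i\omega_0,\qquad 4\lambda^2=6U_0-1,\qquad t=\lambda\tanh\lambda\vp .
\]
Then $\Lambda^{-2}=U_0\omega_0^2$ and $\hat E=(1-2U_0)/\omega_0$, and the homoclinic orbit is
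\begin{equation}\label{eq:U}
U=U_0+2(t^2-\lambda^2),\qquad t'=\lambda^2-t^2 .
\end{equation}
Put $A=U\rho\,y_+e^{i\psi}$ and $\bar A=U\rho\,y_-e^{-i\psi}$. From \eqref{eq:radial} and the equation for $\psi$,
\begin{gather}
UZ=A+\bar A,\qquad y_r=-i(A'-\bar A'),\qquad4A\bar A=Z_0^2(U^2+\Lambda^{-2}),\label{eq:AA}\\
(U^2+\Lambda^{-2})A'=(UU'+i\hat E\Lambda^{-2})A,\qquad A''=(3U-1)A .\label{eq:Aode}
\end{gather}
The solution of the last equation which behaves like $e^{\varpi\vp}$ at $+\infty$ is elementary. Thus, up to a constant factor,
\begin{equation}\label{eq:A}
A=e^{\varpi\vp}\big(3t^2-3\varpi t+\varpi^2-\lambda^2\big).
\end{equation}
For $\bar A$, replace $\varpi$ by $-\varpi$.

\subsection{Definition of the integrals}

We say that a term has \emph{harmonic} $k$ if $\partial$ multiplies it by $ik$. Thus $A$ and $\bar A$ have harmonics $1$ and $-1$. For $k\geq1$, let $\cE_{n,k}$ be the part of $\cE_n$ of harmonic $k$, evaluated along the homoclinic orbit. Define
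\[
\cM_k=\lim_{\epsilon\downarrow0}\int_{\R}e^{-\epsilon|\tau|}\,\cE_{n,k}\,d\tau .
\]
The primitive of $\cE_{n,k}$ is asymptotic to a trigonometric polynomial at each end, and $\cM_k$ is the difference of their mean values. In particular, the regularization may equally be done in $\vp$.

By Lemma \ref{lem:dictionary} and \eqref{eq:U}--\eqref{eq:A}, up to a nonzero factor which is constant along the orbit,
\[
\cE_{n,k}\,d\tau=e^{k\varpi\vp}f(t)\,d\vp,
\]
where $f$ is a polynomial. Let $\cL_k$ be the linear functional on polynomials with $\cL_k(t)=1$ which vanishes on all $(\lambda^2-t^2)R_t+k\varpi R$. Explicitly,
\[
\cL_k(1)=0,\qquad d\,\cL_k(t^{d+1})=k\varpi\,\cL_k(t^d)+d\lambda^2\cL_k(t^{d-1})\quad(d\ge1).
\]
The regularized integral of $e^{k\varpi\vp}f$ is $\cL_k(f)$ times the Fourier transform of $\lambda\tanh\lambda\vp$ at $k\omega_0$. The latter is not zero. Hence $\cM_k=0$ if and only if $\cL_k(f)=0$.

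For an integrand $F=e^{k\varpi\vp}f(t)$, we write $F\simeq0$ if $\cL_k(f)$ vanishes for all $U_0$. Total derivatives are $\simeq 0$. We call two integrands \emph{independent} if no nontrivial combination of them with constant coefficients is $\simeq0$.

\begin{lemma}\label{lem:ind}
Let $A$ be given by \eqref{eq:A}, and let $k\ge1$.
\begin{enumerate}
\item $A^kU^d\not\simeq0$ if $k+d\ge3$.
\item $A^{k-1}A'U^d\not\simeq0$ if $d\ge2$ and $k+d\ge5$.
\item For $k=3,4$, the integrands $F_k=\big(6A'^2-(1-3U)A^2\big)A^{k-2}U^{7-k}$ and $A^kU^{8-k}$ are independent.
\item The integrands $F_5=(2A'^2-A^2)AA'U^5$ and $A^3A'U^6$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{app:ind}.
\end{proof}

\begin{proposition}\label{prop:melnikov}
For every model and every $|a|<1$, there is $k\ge1$ such that $\cM_k$ is not identically zero in the null spin, for all but finitely many $\sv$.
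\end{proposition}

Since $\cL_k(f)$ is an algebraic function of $\sv$, it suffices to show that it does not vanish identically for some $k$.

\subsection{Proof of Proposition \ref{prop:melnikov} in Schwarzschild}

Up to constant factors, $\sR_d$ and $\bar\sR_d$ are $(Z_0\pm Z)^2\nabla_y^dU^5$. The null geodesic equation is $\nabla_y^2r=\cK U^3(1-3U)$, and $\nabla_yr=y_r$. Hence
\begin{gather*}
\nabla_yU^5=-5U^6y_r,\qquad\nabla_y^2U^5=30U^7y_r^2-5\cK U^9(1-3U),\\
\nabla_y^3U^5=-210U^8y_r^3+\cK y_rU^{10}(105-330U).
\end{gather*}
A term which is even in $(Z,y_r)$ has only even harmonics, and an odd term has only odd harmonics. The two kinds can therefore be treated separately. By \eqref{eq:En}, the contribution of $w_n$ to $\cE_{n,k}\,d\tau$ is a constant times $k$ times the harmonic $k$ of $w_nU^{-2}d\vp$.

\medskip
\noindent\textbf{Step 1: $n\le4$.} The following table gives a basis for the possible $w_n$. For each element it lists the highest harmonic of its product with $U^{-2}$, up to a nonzero factor.
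\[
\begin{array}{c|ll|ll}
n&\text{even terms}&&\text{odd terms}&\\ \hline
2&(Z_0^2+Z^2)U^5&A^2U&Z_0ZU^5&AU^2\\
3&Z_0Zy_rU^6&AA'U^3&(Z_0^2+Z^2)y_rU^6&A^2A'U^2\\
4&(Z_0^2+Z^2)\nabla_y^2U^5&F_4&Z_0Z\,\nabla_y^2U^5&F_3\\
4&\cK^2U^{10}&A^4U^4&Z_0Z(Z_0^2+Z^2)U^{10}&A^3U^5\\
4&Z_0^2Z^2U^{10}&A^2U^6&&
\end{array}
\]
Suppose that all the $\cM_k$ vanish identically. For $n=2,3$, parts 1 and 2 of Lemma \ref{lem:ind} give $w_n=0$. For $n=4$, part 3 shows that the coefficients of the first two rows of order four vanish. Part 1 then removes the last row. In each case $w_n=0$, contrary to the choice of $n$.

\medskip
\noindent\textbf{Step 2: $n=5$.} The polynomial $w_5$ is a combination of $\sR_3$, $\bar\sR_3$ and the four products of $\sR_0$ or $\bar\sR_0$ with $\sR_1$ or $\bar\sR_1$. Its even part is a combination of
\[
Z_0Z\,\nabla_y^3U^5\qquad\text{and}\qquad Z_0Z(Z_0^2+Z^2)y_rU^{11}.
\]
We normalize $Z_0=2$ and put $g=A+\bar A$, so that $A\bar A=U^2+\Lambda^{-2}$.

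The first term gives an integrand $G$ whose harmonic $4$ is a nonzero multiple of $F_5+\frac{22}7A^3A'U^6$. The second term gives a multiple of
\[
B=g\,(4U^2+g^2)(A'-\bar A')\,U^6 .
\]
By \eqref{eq:anomalyS}, $\cE$ gives, up to a total derivative, a nonzero multiple of
\[
C=(4U^2-g^2)^2\,U^5U' .
\]
Using $A^kU^{d-1}U'\simeq-\frac kdA^{k-1}A'U^d$ and $A\bar A'=2UU'-A'\bar A$, we find the harmonics
\begin{align*}
B_4&=A^3A'U^6,\\
B_2&=(8U^2+4\Lambda^{-2})AA'U^6-2A^2U^7U'\simeq\tfrac{17}2AA'U^8+4\Lambda^{-2}AA'U^6,\\
C_4&=A^4U^5U'\simeq-\tfrac23A^3A'U^6,\\
C_2&=4(\Lambda^{-2}-U^2)A^2U^5U'\simeq AA'U^8-\tfrac43\Lambda^{-2}AA'U^6 .
\end{align*}
Suppose that $\cM_2$ and $\cM_4$ vanish identically. Then there are constants $b_1,b_2$ such that
\[
k\,(b_1G_k+b_2B_k)+C_k\simeq0,\qquad k=2,4 .
\]
For $k=4$, part 4 of Lemma \ref{lem:ind} forces $b_1=0$ and $b_2=\frac16$. For $k=2$ we then obtain
\[
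0\simeq\tfrac13B_2+C_2\simeq\tfrac{23}{6}\,AA'U^8 .
\]
This contradicts part 2 of the lemma. \qed

\subsection{Proof of Proposition \ref{prop:melnikov} in Kerr}

Let $0<|a|<1$, and let $\mathbb F=\C(\sqrt{U_0},\omega_0)$. This field contains $\lambda^2$ and the rescaled $\Lambda$ and $\hat E$.

By \eqref{eq:dq} and \eqref{eq:ddq}, $\nabla_y^dq$ and $\nabla_y^d\bar q$ have degree at most $d$ in $\alpha$, for $d\le3$. So $w_n$ has degree at most $3$ in $\alpha$. By Corollary \ref{cor:anomaly} and Lemma \ref{lem:dictionary}, $\cE$ has degree at most $1$. Consequently
\[
\cL_k(f)=f_0+f_1\alpha+f_2\alpha^2+f_3\alpha^3,\qquad f_i\in\mathbb F,
\]
where $f_0$ is the value for the same model in Schwarzschild. We have just shown that $f_0\ne0$ for some $k$. It therefore suffices to prove that $\alpha$ has degree at least $4$ over $\mathbb F$.

By \eqref{eq:circ},
\[
U_0=\frac{\sv^2(1-a\sv)^2}{N_4},\qquad1-3U_0=\frac{N_3}{N_4}.
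\]
Since $N_4(0)=1$ and $N_4(1/a)=1-a^{-2}\neq0$, we have $[\C(\sv):\C(U_0)]=4$. The polynomials $N_3$ and $N_3N_4$ have odd degree, and $N_4$ is not the square of a quadratic. Hence none of $U_0$, $1-3U_0$ and their product is a square in $\C(\sv)$. Thus the biquadratic extension $\mathbb F$ of $\C(U_0)$ meets $\C(\sv)$ only in $\C(U_0)$, and $[\mathbb F(\sv):\mathbb F]=4$.

Finally, in terms of the rescaled $\alpha$ and $\hat E$,
\[
\kappa^{-1}=1-2\alpha\hat E+\alpha^2,\qquad\sv^2=\kappa U_0,\qquad
2a\kappa(1-2U_0)\,\sv=\kappa(1+a^2\sv^2)-1-3a^2\sv^4 .
\]
The last identity is the formula for $\kappa$ in \eqref{eq:circ}. These identities show that $\sv\in\mathbb F(\alpha)$, so $\alpha$ has degree at least $4$ over $\mathbb F$. \qed

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Invariant manifolds}

We use two reductions near a homoclinic geodesic of unit mass. In both, $S$ is expressed in Marck's frame and $\vs$ is an independent variable with $\dot\vs=0$.
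\begin{itemize}
\item[(S)] For $a=0$, we reduce by $\R\times SO(3)$ and fix $E$ and $J$. The coordinates are $(r,p_r,\zeta)$, with $\zeta=(S,\vs)$.
\item[(K)] For any $|a|<1$, we reduce by $\R\times U(1)$ and fix $E$ and $L$. The coordinates are $(r,p_r,\zeta)$, with $\zeta=(S,\vs,\cos\theta,p_\theta)$.
\end{itemize}
The constants are those of the homoclinic geodesic. The plane $\zeta=0$ is invariant. It contains a saddle, which is the circular orbit, and a homoclinic loop.

At the saddle, the linearized equation for $\zeta$ rotates $S$ about $e_2$ with frequency $\omega_0$ in the variable $\vp$. In case (K) there is also the polar oscillation, with frequency $1$. Hence the saddle has center-unstable, center-stable and center manifolds $W^{cu}$, $W^{cs}$ and $W^c=W^{cu}\cap W^{cs}$, of any prescribed finite smoothness \cite{HPS}. The manifold $W^c$ is a graph over $\zeta$. Continued along the loop, $W^{cu}$ and $W^{cs}$ meet the section $\{p_r=0\}$ near the apastron in graphs
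\[
r=r^u(\zeta),\qquad r=r^s(\zeta).
\]

A \emph{jet} is a solution of the reduced system with values in $\C[\epsilon]/(\epsilon^6)$ which equals the homoclinic solution modulo $\epsilon$. Smooth functions are evaluated on jets through their Taylor polynomials. A jet is \emph{null} if $\vs=0$ and $S\cdot S=0$. This property is preserved by the flow, as is the property of lying in $W^{cu}$ or in $W^{cs}$. The coefficient of $\epsilon$ in $S$ is parallel along the geodesic.

\begin{lemma}\label{lem:jets}
Along a jet in $W^{cu}$, every smooth function $G$ satisfies $G-G|_{W^c}(\zeta)\to0$ as $\tau\to-\infty$. The coefficient of $\epsilon$ in $\zeta$ is asymptotic to a solution of the linearized flow on $W^c$. The same holds in $W^{cs}$ as $\tau\to+\infty$.
\end{lemma}

\begin{proof}
Choose coordinates $(x_u,\zeta)$ on $W^{cu}$ in which $W^c=\{x_u=0\}$. Then
\[
\dot x_u=\big(\lambda_0+O(|x_u|+|\zeta|)\big)x_u,\qquad\dot\zeta=X_0\zeta+O\big(|\zeta|(|x_u|+|\zeta|)\big),
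\]
where $\lambda_0>0$ and $X_0$ is diagonalizable with imaginary spectrum. We argue by induction on the power of $\epsilon$. As $\tau\to-\infty$, the coefficients of $\zeta$ grow at most polynomially, and those of $x_u$ are bounded by a polynomial times $e^{\lambda_0\tau}$. Both claims follow.
\end{proof}

Let $\mathcal R$ be the ring of Taylor series in $\zeta$ modulo the ideal $(\vs,S\cdot S)$, and let $\mathfrak n$ be its maximal ideal. We work modulo $\mathfrak n^6$. The flow on $W^c$ induces a derivation $X$ of $\mathcal R$, with linear part $X_0$. In case (S), the kernel of $X_0$ is generated by $S_2$. In case (K) with $\omega_0$ irrational, it is generated by $S_2$ and the product $I$ of the two polar eigencoordinates.

\begin{definition}
A \emph{complete set of integrals} is a set of smooth functions which are constant along null jets, and whose restrictions to $W^c$ have leading terms that generate the kernel of $X_0$ in $\mathcal R$.
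\end{definition}

Let $F$ be such a set, and suppose that $XG\in\mathfrak n^d$ with $d\le6$. If the lowest homogeneous part of $G$ has degree less than $d$, it lies in the kernel of $X_0$. It can then be removed by subtracting a polynomial in $F$. Repeating this, we obtain a polynomial $f$ such that
\begin{equation}\label{eq:normal}
G-f(F)\in\mathfrak n^d .
\end{equation}
If $d\le5$, we can also arrange that the part of degree $d$ of $G-f(F)$ lies in the range of $X_0$.

\begin{proposition}\label{prop:vanish}
Assume that there is a complete set of integrals, and that $r^u-r^s$ vanishes in $\mathcal R/\mathfrak n^6$. Then $\cM_k=0$ for all $k\ge1$ and all null spins.
\end{proposition}

\begin{proof}
Truncate $Q_*$ at degree five, and extend it from the null cone to an invariant polynomial in $S$. By \eqref{eq:En}, $XQ_*\in\mathfrak n^n$. Choose $f$ as in \eqref{eq:normal} with $d=n$, and let $G=Q_*-f(F)$. On $W^c$ we have $G=c(\zeta)$ modulo $\mathfrak n^{n+1}$, where $c$ is homogeneous of degree $n$ and lies in the range of $X_0$.

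Take any null vector $S^0$. Start a null jet on the section with $S=\epsilon S^0$, the other components of $\zeta$ zero, and $r=r^u(\zeta)=r^s(\zeta)$. This jet lies in both $W^{cu}$ and $W^{cs}$. Along it, $\dot G=\epsilon^n\cE_n$ modulo $\epsilon^{n+1}$. So the coefficient of $\epsilon^n$ in $G$ is a primitive of $\cE_n$.

By Lemma \ref{lem:jets}, this primitive is asymptotic at each end to $c$ evaluated on a solution of the linearized flow. That is a trigonometric polynomial of mean zero, since $c$ lies in the range of $X_0$. Rotating $S^0$ about $e_2$ separates the harmonics, and we obtain $\cM_k=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:chaos}}

We use the reduction (S), at a radius $r_0$ for which the conclusion of Proposition \ref{prop:melnikov} holds.

\medskip
\noindent\textbf{Step 1: the manifolds split.} On $W^c$ we have $H=h_0+h_1S_2+O(2)$. Indeed, the linear term does not involve $\vs$ and is invariant under the linearized flow. At the saddle $\partial_rH=\partial_{p_r}H=0$, so the linearized equation for $S$ is $\dot S_i=h_1\{S_2,S_i\}$. Since $\omega_0\ne0$, it follows that $h_1\neq0$. Thus $H-h_0$ is a complete set of integrals.

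By Propositions \ref{prop:melnikov} and \ref{prop:vanish}, the Taylor polynomial of degree five of $r^u-r^s$ does not lie in the ideal $(\vs,S\cdot S)$. In particular it is not divisible by $\vs^2-S\cdot S$, so it does not vanish on the real cone $\vs=|S|$.

From now on $S$ is real and $\vs=|S|$. We write $\hat S=S/\vs$, and use $\hat S_2$ and the longitude $\psi$ as coordinates on the unit sphere. Let $G^{u}=H(r^{u}(\zeta),0,\zeta)$ and $G^{s}=H(r^{s}(\zeta),0,\zeta)$. The first order terms of $H$ and $S_2$ are constant along jets, so Lemma \ref{lem:jets} gives
\[
G^{u}=h_0+h_1S_2+O(2),\qquad G^{s}=h_0+h_1S_2+O(2).
\]
Since $\partial_rH\ne0$ at the apastron, there are an integer $2\le d\le5$ and a polynomial $\Delta$, not identically zero on the sphere, such that
\begin{equation}\label{eq:split}
G^u-G^s=\vs^d\Delta(\hat S)+O(\vs^{d+1}).
\end{equation}

\medskip
\noindent\textbf{Step 2: the manifolds cross.} Choose $c\in(-1,1)$ such that $\Delta$ does not vanish identically on the circle $\hat S_2=c$. For small $\vs$, consider the level $H=h_0+h_1c\,\vs$.

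The part of $W^c$ with $|S|=\vs$ is a normally hyperbolic invariant sphere. On it, $(H-h_0)/(h_1\vs)$ is $C^1$ close to $\hat S_2$. The chosen level therefore cuts the sphere in a single circle $\Gamma$, which is a hyperbolic periodic orbit. Within this level, $W^{cu}$ and $W^{cs}$ are the unstable and stable manifolds of $\Gamma$.

Near the apastron, the section $\{p_r=0\}$ of the level is parametrized by $\hat S$. The two manifolds meet it in the closed curves
\[
\gamma^{u}=\{G^{u}=h_0+h_1c\,\vs\},\qquad\gamma^{s}=\{G^{s}=h_0+h_1c\,\vs\}.
\]
These are graphs $\hat S_2=c+O(\vs)$ over $\psi$. By \eqref{eq:split}, their heights differ by
\[
-h_1^{-1}\vs^{d-1}\Delta(c,\psi)+O(\vs^d).
\]

All the orbits considered lie in the product of a disc in the $(r,p_r)$ plane with a band around $\hat S_2=c$. The symplectic form is exact there. The stable and unstable manifolds of $\Gamma$ are Lagrangian cylinders, so $\gamma^u$, $\Gamma$ and $\gamma^s$ have the same action. Hence the signed symplectic area between $\gamma^u$ and $\gamma^s$ is zero. On the section the symplectic form is $\pm\vs(1+O(\vs))\,d\hat S_2\wedge d\psi$. Letting $\vs\to0$, we find that $\Delta(c,\cdot)$ has mean zero.

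So $\Delta(c,\cdot)$ takes both signs. For every small $\vs>0$, the curve $\gamma^u$ therefore passes from one side of $\gamma^s$ to the other.

\medskip
\noindent\textbf{Step 3: entropy.} Near the loop, $\psi$ is strictly monotone along the flow. So $\{\psi=0\}$ is a Poincar\'e section, and $\Gamma$ gives a hyperbolic fixed point of its return map. By Step 2, the stable and unstable curves of this point cross topologically.

We apply the theorem of Burns and Weiss \cite{BW}: if the stable and unstable manifolds of a hyperbolic fixed point of a diffeomorphism have a topological crossing, with contact of any order, then some iterate has a compact invariant set on which the full shift on two symbols is a factor. This set lies near the fixed point and finitely many iterates of the crossing arcs. The return time is bounded on it, so the flow has positive entropy.

Finally, the rescaling $(\pi,S)\to(b\pi,bS)$, $b>0$, preserves the flow up to a change of time unit. Along the levels chosen above, $\vs/\mm$ is continuous in $\vs$ and tends to zero. It therefore takes all sufficiently small positive values. This proves Theorem \ref{thm:chaos}. \qed

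\subsection{Proof of Theorem \ref{thm:kerr}}

Suppose that $\widetilde Q$ and $\widetilde K$ exist. The Taylor polynomials of degree five of their brackets with $H$ are divisible by $\vs^2-S\cdot S$. Hence both functions are constant along null jets.

We use the reduction (K). Since $\omega_0$ is a nonconstant function of $\sv$, we can choose $\sv$ so that $\omega_0$ is irrational and the conclusion of Proposition \ref{prop:melnikov} holds. On $W^c$, the leading term of $\widetilde Q$ is $\pm\Lambda S_2$. For $S=0$,
\begin{equation}\label{eq:carter}
K=\Lambda^2+p_\theta^2+\cos^2\theta\left(a^2(\mm^2-E^2)+\frac{L^2}{\sin^2\theta}\right).
\end{equation}
The linear term of $\widetilde K$ in $\mathcal R$ is invariant under $X_0$, so it is a multiple of $S_2$. Hence, for a suitable constant $b$, the function $\widetilde K-\Lambda^2-b\widetilde Q$ begins at degree two. Its leading term is a combination of $I$ and $S_2^2$, and the coefficient of $I$ is nonzero by \eqref{eq:carter}. This function and $\widetilde Q$ form a complete set of integrals.

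By \eqref{eq:normal} with $d=6$, there is a polynomial $f$ such that
\[
F=H-f(\widetilde Q,\widetilde K)
\]
vanishes on $W^c$ in $\mathcal R/\mathfrak n^6$. The function $F$ is constant along null jets. By Lemma \ref{lem:jets}, it vanishes on every null jet in $W^{cu}$ or in $W^{cs}$.

On the plane $\zeta=0$, the functions $\widetilde Q$ and $\widetilde K$ are constant. So $\partial_rF=\partial_rH\neq0$ at the apastron, and the equation $F=0$ determines $r$ on the section as a function of $\zeta$. It follows that $r^u=r^s$ in $\mathcal R/\mathfrak n^6$. Proposition \ref{prop:vanish} now contradicts Proposition \ref{prop:melnikov}.

If $a=0$, the square of the total angular momentum is an exact integral of the form $K+O(1)$. Taking it as $\widetilde K$ shows that $\widetilde Q$ cannot exist. \qed

\appendix

\section{Proof of Lemma \ref{lem:defects}}\label{app:defects}

We use \eqref{eq:bracket} with arbitrary functions $\Psi,\bPsi,\chi,\bar\chi$. By Proposition \ref{prop:bracket}, we are free to choose the base point.

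\subsection{Terms of one chirality}

Suppose that $\bPsi=\bar\chi=0$, and take $\sigma_0=z$. Then $\cD_J\bPsi=0$. To first order in all variations, $P$, $\bar P$ and $s$ coincide with $p$, $\bar p$ and $u\bar p-\bar up$ at the base point. So the terms $\cD_J$ in \eqref{eq:bracket} vanish. The data $(v,\bar v,v',\bar v')$ of $J_P$, $J_{\bar P}$ and $J_s$ are
\[
(0,1,0,0),\qquad(1,0,0,0),\qquad(u,-\bar u,p,-\bar p).
\]
Inserting them in $\cB$ gives \eqref{eq:defects} with $\cA=\cC=0$. If $\Psi=\chi=0$, the same computation applies with $\sigma_0=\bar z$.

For general data, we now take $\sigma_0=z=0$ and put $b=\bar z$. Expand $\cA$ and $\cC$ in powers of $b$. Their coefficients are polynomials in the derivatives of $\Psi,\bPsi,\chi,\bar\chi$ at $0$, and are linear in $(j,\beta,\chi,\bar\chi)$. By the previous paragraph, each monomial contains a derivative of $\Psi$ or $\chi$, and also a derivative of $\bPsi$ or $\bar\chi$.

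Give a $d$-th derivative of any of these four functions the weight $d+2$. By scaling in $\sigma$, a monomial of weight $w$ in $\cA$ carries $b^{w-1}$ if it contains $j$, and $b^w$ otherwise. In $\cC$ it carries one more power of $b$. We therefore need only the coefficients of
\begin{equation}\label{eq:monomials}
j\Psi\bPsi,\qquad j\Psi'\bPsi,\qquad j\Psi\bPsi',\qquad\beta\Psi\bPsi,\qquad\chi\bPsi,\qquad\Psi\bar\chi .
\end{equation}

\subsection{The mixed terms}

At this base point $\cD_J\bar P=0$ for every $J$, and $J_{\bar P}=(v,\bar v)$ has data $(1,0,0,0)$. Write $\cD=\cD_{J_{\bar P}}$. By \eqref{eq:bracket},
\[
\{\bar P,G\}=jG_u-\beta\bar uG_{\bar u}+\tfrac\beta2p_+G_p+\cD G .
\]
We return to the affine parameter in the varied equation. This removes $\cD N$, and adds $\beta\Psi'\int_0^\sigma(v-\bar v)$ to $\cD\Psi$ and $\beta\bPsi'\int_0^\sigma(v-\bar v)$ to $\cD\bPsi$. These additions do not affect the monomials \eqref{eq:monomials}.

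Thus $\{\bar P,\cdot\}$ varies $V$ by the solution $(w,\bar w)$ of
\begin{gather*}
w''=\bPsi\bar w+(\cD\bPsi)\bar u,\qquad\bar w''=\Psi w+(\cD\Psi)u,\\
(w,\bar w,w',\bar w')(0)=\big(j,\,-\beta\bar u(0),\,\tfrac\beta2p_+,\,0\big).
\end{gather*}
Here $j$, $p$ and $\bar p$ denote the values at $0$. Since $u(0)=0$, we have
\[
P=p+\int_0^b\bPsi\bar u,\qquad s=-\bar u(0)p-\int_0^b\bPsi\bar u^2 .
\]
Varying $P=u'(b)$ and $s$, and subtracting the main terms in \eqref{eq:defects}, we get
\begin{align*}
\cA&=\int_0^b\Big[\bPsi\bar w+\big(\cD\bPsi-\tfrac\beta2\bPsi\big)\bar u\Big]d\sigma,\\
\cC&=-\int_0^b\bar u\Big[2\bPsi\bar w+\big(\cD\bPsi+\tfrac\beta2\bPsi\big)\bar u\Big]d\sigma .
\end{align*}
To obtain the monomials \eqref{eq:monomials}, it is enough to substitute
\begin{align*}
\cD\bPsi&=\tfrac52\beta\bPsi+\tfrac12\bar\chi\Psi\sigma^2,\\
\bar u&=\bar p(\sigma-b)+\tfrac16p\Psi(\sigma^3-b^3),\\
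\bar w&=\beta\bar pb+\tfrac16\beta p\Psi b^3+j\big(\tfrac12\Psi\sigma^2+\tfrac16\Psi'\sigma^3\big)+\tfrac16\big(p\chi+\tfrac\beta2p_+\Psi\big)\sigma^3,
\end{align*}
and to use $\bPsi+\sigma\bPsi'$ for $\bPsi(\sigma)$ in the terms containing $j$. All coefficients are evaluated at $0$. With $\Xi=p\chi\bPsi-\bar p\bar\chi\Psi$, integration gives
\begin{align*}
\cA&=\frac{jb^3\Phi}6+b^4\left[j\Big(\frac{\Psi'\bPsi}{24}+\frac{\Psi\bPsi'}8\Big)+\frac\Xi{24}+\frac{\beta(\bar p-3p)\Phi}{48}\right]+O(b^5),\\
\frac{\cC}{\bar p}&=\frac{jb^4\Phi}{12}+b^5\left[j\Big(\frac{\Psi'\bPsi}{60}+\frac{\Psi\bPsi'}{20}\Big)+\frac\Xi{60}+\frac{\beta(\bar p-3p)\Phi}{120}\right]+O(b^6).
\end{align*}

\subsection{Passage to the midpoint}

In terms of the values at the midpoint, up to $O(\delta^2)$,
\[
\Phi(z)=\Phi-\tfrac12\delta\Phi',\qquad j(z)=j+\tfrac14\beta\delta p_-,\qquad p(z)=p,\qquad\bar p(z)=\bar p,\qquad b/\delta=1 .
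\]
Hence
\begin{align*}
\cA&=\frac{j\delta^3\Phi}6+\frac{\delta^4}{24}\Big[\Xi-j(\Psi'\bPsi-\Psi\bPsi')-\tfrac12\beta p_+\Phi\Big]+O(\delta^5),\\
\frac\cC{\bar p}&=\frac{j\delta^4\Phi}{12}+\delta^5\left[\frac{j(\Psi\bPsi'-3\Psi'\bPsi)}{120}+\frac\Xi{60}-\frac{\beta(p+3\bar p)\Phi}{240}\right]+O(\delta^6).
\end{align*}
Conjugation changes the signs of $\delta$, $\beta$ and $\Xi$. Therefore
\[
\frac\cC{\bar p}-\frac{\bar\cC}p=\delta^5\Big(\frac{\beta p_-\Phi}{120}-\frac{j\Phi'}{60}\Big)+O(\delta^6).
\]
Since $P/p$ and $\bar P/\bar p$ are $1+O(\delta^2)$, this is the second formula of the lemma.

For the first, \eqref{eq:structure2} and Lemma \ref{lem:leaf} give $\dot\Psi=p\chi-\frac52\beta\bar p\Psi-j\Psi'$. Together with the conjugate identity, this yields
\[
\Xi-j(\Psi'\bPsi-\Psi\bPsi')=\dot\Psi\bPsi-\Psi\dot{\bPsi}+\tfrac52\beta p_+\Phi .
\]
Inserting this in $\cA$ completes the proof. \qed

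\section{Proof of Lemma \ref{lem:ind}}\label{app:ind}

On the family of homoclinic orbits, $\kappa_0:=4\lambda^2-2\varpi^2$ equals $1$, and $U_0=(4\lambda^2-\varpi^2)/3$. We make all the integrands homogeneous in $(t,\lambda,\varpi)$ by inserting $\kappa_0$:
\[
F_k=\big(6A'^2-(\kappa_0-3U)A^2\big)A^{k-2}U^{7-k}\quad(k=3,4),\qquad F_5=(2A'^2-\kappa_0A^2)AA'U^5 .
\]
Equations \eqref{eq:Aode} become the polynomial identities
\begin{equation}\label{eq:hom}
A''=(3U-\kappa_0)A,\qquad U^2A'-UU'A=U_0A_1,\qquad A_1:=\varpi(U_0-\varpi^2)A+\varpi^2A' .
\end{equation}
For each combination considered, $\cL_k(f)$ is a homogeneous polynomial in $(\lambda,\varpi)$. If it vanishes on an arc of $\kappa_0=1$, it vanishes identically. We may therefore test it at unphysical values of $(\lambda,\varpi)$.

\subsection{Two tests}

\noindent\textbf{Test 1.} \emph{If $k\varpi=2\lambda$, then $\cL_k(f)=f_t(\lambda)$.}

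Indeed, $f\mapsto f_t(\lambda)$ takes the value $1$ on $t$ and vanishes on $(\lambda^2-t^2)R_t+2\lambda R$.

\medskip
\noindent\textbf{Test 2.} \emph{Fix $\lambda>0$. Suppose that $f$ lies in the ideal generated by $(\varpi-2\lambda)^2$ and $(t-\lambda)^{k+1}$, and that $\cL_k(f)\equiv0$. Then $\int_\R e^{k\varpi\vp}f\,d\vp=0$ at $\varpi=2\lambda$.}

Indeed, $f=(\lambda^2-t^2)R_t+k\varpi R$ for a polynomial $R$ whose coefficients are regular at $\varpi=2\lambda$. In powers of $t-\lambda$, this reads
\[
f_d=(k\varpi-2d\lambda)R_d-(d-1)R_{d-1}.
\]
Hence $R_0,\dots,R_{k-1}$ vanish to second order at $\varpi=2\lambda$, and $R_k$ vanishes to first order. At this value, the primitive $e^{k\varpi\vp}R$ tends to zero at both ends.

\medskip
The polynomial parts of $A$, $A'$ and $A_1$ lie in the ideal $(\varpi-2\lambda,(t-\lambda)^2)$, and $U$ lies in $(\varpi-2\lambda,t-\lambda)$. So Test 2 applies to any product of $k$ of the former with $U^d$, provided that $k+d\ge3$.

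At $\varpi=2\lambda$ we have
\[
U_0=0,\qquad U=-2\lambda^2\cosh^{-2}\lambda\vp,\qquad A=-\tfrac32U,\qquad U'^2=2U^3-\kappa_0U^2 .
\]
The numbers $b_d=\int U^d\,d\vp$ are nonzero. Integrating $(U^{d-1}U')'$ gives
\begin{equation}\label{eq:moments}
b_{d+1}=\frac{d\,\kappa_0}{2d+1}\,b_d,\qquad\int U^{d-2}U'^2\,d\vp=-\frac{\kappa_0}{2d+1}\,b_d .
\end{equation}
We omit the common factor $(-3/2)^k$ from the integrals below.

\subsection{Parts 1 and 2}

The integral of $A^kU^d$ is $b_{k+d}\ne0$, which proves part 1.

For part 2, we combine \eqref{eq:hom} with $A^kU^{d-1}U'\simeq-\frac kdA^{k-1}A'U^d$. This gives
\begin{equation}\label{eq:odd}
A^{k-1}A'U^d\simeq\frac d{d+k}\,U_0\,A^{k-1}A_1U^{d-2}.
\end{equation}
We divide by $U_0$ and apply Test 2. At $\varpi=2\lambda$ we have $A_1=-\varpi^3A+\varpi^2A'$, and the term with $A'$ is odd in $\vp$. The integral is therefore
\[
-\varpi^3\,\frac{d}{d+k}\,b_{k+d-2}\neq0 .
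\]

\subsection{Part 3}

By \eqref{eq:moments}, at $\varpi=2\lambda$ the integral of $F_k$ is $\kappa_0b_7\big(-\frac6{15}-1+\frac75\big)=0$. That of $A^kU^{8-k}$ is $b_8\neq0$. It remains to show that $F_k\not\simeq0$.

We use Test 1 with $\varpi=2$ and $\lambda=k$. Let $h=A'/A$, and let $A_t/A$ refer to the polynomial part of $A$. At $t=\lambda$ we have $h=2$, and
\[
\begin{array}{c|ccccc}
k&\kappa_0&U&U_t&A_t/A&h_t\\ \hline
3&28&32/3&12&3&-18\\
4&56&20&16&3/2&-12
\end{array}
\]
Now $F_k=A^kU^{7-k}(6h^2-\kappa_0+3U)$, and the last factor equals $28$ in both cases. The $t$-derivative of the polynomial part of $F_k$, divided by that of $A^kU^{7-k}$ at $t=\lambda$, is
\[
28\cdot\tfrac{27}2-396=-18\quad(k=3),\qquad\qquad28\cdot\tfrac{42}5-240=-\tfrac{24}5\quad(k=4).
\]
Both are nonzero.

\subsection{Part 4}

Since $A^3A'U^6\not\simeq0$, we must exclude a relation $F_5\simeq c\,A^3A'U^6$.

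We first apply Test 1, using the row $k=4$ of the table. Write
\[
F_5=A^4U^5(2h^3-\kappa_0h),\qquad A^3A'U^6=A^4U^5\,hU .
\]
The logarithmic $t$-derivative of the polynomial part of $A^4U^5$ is $10$. The two $t$-derivatives are then proportional to $10(-96)+384=-576$ and $10\cdot40-208=192$. So $c=-3$.

We next apply Test 2. Differentiating $A^2A'^2U^5$ and using \eqref{eq:hom}, we obtain
\[
7AA'^3U^5\simeq2\kappa_0A^3A'U^5-6A^3A'U^6+5U_0\,AA'^2A_1U^3 .
\]
Use \eqref{eq:odd}, divide by $U_0$, and integrate at $\varpi=2\lambda$. In units of $-\varpi^3\kappa_0b_7$, the integrands $\kappa_0A^3A'U^5$ and $A^3A'U^6$ give $\frac59$ and $\frac7{25}$. The integrand $AA'^3U^5$ then gives
\[
\tfrac17\big(\tfrac{10}9-\tfrac{42}{25}-\tfrac13\big)=-\tfrac{29}{225}.
\]
So $F_5$ gives $-\frac{58}{225}-\frac59=-\frac{61}{75}$, and $c=-\frac{61}{21}$. This contradicts $c=-3$. \qed

\end{document}
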